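# Hilbert functions and smooth limits of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori asked whether a smooth limit of hypersurfaces of prime degree $d$ and dimension $n\ge3$ is again a hypersurface. Positive answers in the literature concern degrees at most $7$. We obtain a partial answer valid in all degrees and dimensions, for limits whose Hilbert function does not jump. Such a limit is a hypersurface if its image by the limit hyperplane system is not uniruled, or if its general surface section has only Du Val singularities. For threefolds, it suffices that the image be neither a quadric nor a cubic. In composite degree the same hypotheses characterize the iterated covers modelled on Mori's examples. We do not settle the question in full.

---

Let $X$ be a smooth projective variety of dimension $n$ whose Picard group is generated by an ample class $H$. Suppose that its section ring $R$ has the Hilbert function of a degree $d$ hypersurface in $\mathbf P^{n+1}$. As one builds $R$ degree by degree, a relation of degree less than $d$ has to be compensated by a new generator. We show that, outside a range of low degrees independent of $d$, the next relation is monic in this generator. Otherwise its leading coefficient would produce a pole in the trace of a holomorphic form. It follows that $|H|$ has no base points and that $X$ is an iterated cover of a hypersurface (Theorem (3.1)).

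Our motivation is Mori's question [Mo, p. 642]: for $n\geq3$, is every smooth projective limit of hypersurfaces of prime degree a hypersurface? Mori gave counterexamples in every composite degree. The answer is positive in degree $2$ [Br] and degree $3$ [Fu]. Ottem and Schreieder [OS] proved it for quintics in all dimensions and for septic threefolds. They also observe that the problem amounts to showing that $|H|$ is base point free. The statement is false for surfaces [Ho] and for curves [Gr, DS], and so is its analogue for complete intersection surfaces [DLT].

In Section 4 we give geometric conditions under which Theorem (3.1) applies. For surfaces it applies with no further condition. In Section 5 we deduce the results on smooth limits stated in the abstract. They place no bound on $d$. However, they assume that the whole Hilbert function is preserved, so they do not contain the results of [OS]. What remains of Mori's question is spelled out in (5.4).

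Like [OS], we proceed through a numerical characterization and exploit the irreducibility of the members of $|H|$. The successive relations are analogous to MacLane's key polynomials [Ma], and Lemma (2.1) is the duality familiar from liaison theory [PS].

## 1 – Notation and background

### 1.1 – General notation and conventions

We work over $\mathbf C$. Elements and ideals of graded rings are always taken to be homogeneous.

**(1.1)** Fix $n\ge2$ and $d\ge2$. A *numerical hypersurface* of degree $d$ is a smooth projective $n$-fold $X$ with $\operatorname{Pic}X=\mathbf ZH$, $H$ ample, such that $R=\bigoplus_k H^0(X,kH)$ has Hilbert series
$$\frac{1-t^d}{(1-t)^{n+2}}.$$
Until the end of Section 4, $X$ denotes such a variety.

The ring $R$ is factorial, since $\operatorname{Pic}X=\mathbf ZH$. The punctured cone $U=\operatorname{Spec}R\smallsetminus\{0\}$ is smooth of dimension $n+1$. Let $\mathbf x=(x_0,\dots,x_{n+1})$ be a basis of $R_1$ and let $\varphi:X\dashrightarrow\mathbf P^{n+1}$ be the associated map. Every nonzero element of $R_1$ is prime, so $|H|$ has no fixed divisor.

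**(1.2)** Let $\mathfrak b$ be the base ideal of $|H|$ and $c\in(0,+\infty]$ its log canonical threshold. Consider a log resolution $\mu:\tilde X\to X$ of $\mathfrak b$, and write $\mu^*|H|=|L|+F$ with $|L|$ free. By definition of $c$,
$$K_{\tilde X/X}-jF\ \geq\ 0\qquad\text{for every integer } 0\le j<c .$$

### 1.2 – Towers

**(1.3)** A *tower* is a graded subring $A\subset R$ with a presentation
$$A=\mathbf C[\mathbf x,y_1,\dots,y_{r-1}]/(g_1,\dots,g_r),\qquad \deg y_i=\deg g_i=a_i,\qquad 2\le a_1<\dots<a_r,$$
subject to the following conditions. Each $g_i$ involves only $\mathbf x,y_1,\dots,y_{i-1}$. Each ring
$$A_i=\mathbf C[\mathbf x,y_1,\dots,y_{i-1}]/(g_1,\dots,g_i)$$
injects into $R$ and has dimension $n+1$.

We call $a=a_r$ the *degree* of $A$. The ring $A$ is a complete intersection with Hilbert series $(1-t^a)/(1-t)^{n+2}$. Hence $a\le d$, with equality if and only if $A=R$. Moreover, $A$ contains every element of $R$ of degree less than $a$.

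The $i$-th step of the tower is *monic* if $g_{i+1}$ contains a pure power of $y_i$. In that case $a_i$ divides $a_{i+1}$, and $A_{i+1}$ is finite over $A_i$.

We say that $X$ is a *Mori tower* if $R$ is itself a tower with all steps monic. Then $\varphi$ is a finite morphism. Mori's examples have $r=2$ and $g_2=y_1^m-f(\mathbf x)$. A Mori tower of prime degree has $r=1$, so it is a hypersurface.

### 1.3 – Differential forms

**(1.4)** We grade rational differential forms so that $df$ has weight $\deg f$. A tower $A$ of degree $a$ carries the residue form
$$\omega_A=\frac{d\mathbf x\wedge dy_1\wedge\dots\wedge dy_{r-1}}{dg_1\wedge\dots\wedge dg_r}
=\pm\frac{dx_1\wedge\dots\wedge dx_{n+1}}{\dfrac{\partial g_1}{\partial x_0}\displaystyle\prod_{i<r}\frac{\partial g_{i+1}}{\partial y_i}},$$
where the variables are ordered so that $g_1$ involves $x_0$. It has weight $n+2-a$ and generates the canonical sheaf on the smooth locus of $\operatorname{Spec}A$. We also regard it as a rational form on $U$.

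We write $\operatorname{Tr}$ for the trace of rational forms along the finite extension $\operatorname{Frac}A\subset\operatorname{Frac}R$.

**(1.5) Lemma.** *Let $A$ be a tower and $h\in A$ a prime element of $A$. Let $\theta$ be a regular $(n+1)$-form on $U$ of weight $j$, with $0\le j<c$. Then $\operatorname{Tr}\theta$ has no pole along the divisor $h=0$ of $\operatorname{Spec}A$.*

*Proof.* The ring $A_{(h)}$ is a discrete valuation ring, so the statement makes sense. Choose $x\in R_1$ not divisible by $h$, and write
$$\theta=x^j\,\frac{dx}{x}\wedge\beta,$$
with $\beta$ a rational $n$-form on $X$. Regularity of $\theta$ means that $\operatorname{div}\beta+j\operatorname{div}x\geq0$.

Choose $\tilde X$ in (1.2) so that it maps to $\operatorname{Proj}A$ by a morphism. Let $L_x\in|L|$ be the member defined by $x$. On $\tilde X$ we have
$$\operatorname{div}\beta\ \ge\ K_{\tilde X/X}-jF-jL_x\ \ge\ -jL_x .$$

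Let $W\subset\operatorname{Proj}A$ be the open set $x\neq0$. All the functions $x_i/x$ are regular on $W$, so $L_x$ is disjoint from the preimage of $W$. Thus $\beta$ is regular on this preimage, which is proper and generically finite over $W$. Its trace is therefore regular on the smooth locus of $W$. The lemma follows, because $\operatorname{Spec}A[1/x]=W\times\mathbf G_m$. $\square$

## 2 – Divisors in a tower

Let $\mathfrak p$ be a prime ideal of a graded ring $C$. We say that $\mathfrak p$ is *light* if $C/\mathfrak p$ contains a transcendence basis over $\mathbf C$ whose degrees add up to at most $n+1$. A tower is *light* if all its height one primes are light.

Light towers inherit enough factoriality from $R$ to be continued by a single equation. We prove this in the present section.

**(2.1) Lemma.** *Let $C$ be a graded complete intersection with canonical module $C(\kappa)$, and let $\mathfrak p$ be a minimal prime of $C$. Suppose that $C/\mathfrak p$ contains a transcendence basis whose degrees add up to $w$. Then $\mathfrak p$ is annihilated by a nonzero element of $C$ of degree $\kappa+w$.*

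*Proof.* The canonical module of $C/\mathfrak p$ is
$$\operatorname{Hom}_C(C/\mathfrak p,C)(\kappa)=(\operatorname{Ann}\mathfrak p)(\kappa).$$
The fundamental class is a graded map from the Kähler forms of top degree on $C/\mathfrak p$ to this module, and it is an isomorphism on the smooth locus [KW]. If $f_1,\dots,f_s$ is the given basis, the image of $df_1\wedge\dots\wedge df_s$ is thus nonzero, and it has degree $w$. $\square$

**(2.2) Proposition.** *Let $A$ be a tower, let $h\in A$ be prime in $R$, and set $\mathfrak q=hR\cap A$. Suppose that a minimal prime $\mathfrak p$ of $hA$ is light. Then $\mathfrak p\subset\mathfrak q$, we have $\mathfrak pA_{\mathfrak q}=hA_{\mathfrak q}$, and the local ring $A_{\mathfrak q}$ is regular.*

*Proof.* Let $a$ be the degree of $A$ and $\eta=\deg h$. Since $A$ contains all elements of $R$ of degree less than $a$,
$$\mathfrak q\ \text{ and }\ hA\ \text{ coincide in degrees less than } a+\eta. \tag{2.2.1}$$

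The ring $A/hA$ is a complete intersection with $\kappa=a+\eta-n-2$. Lemma (2.1) gives an element $\Delta\in A\smallsetminus hA$, of degree at most $a+\eta-1$, such that $\Delta\mathfrak p\subset hA$. By (2.2.1), $\Delta\notin\mathfrak q$. This proves the first two assertions. In particular $A_{\mathfrak p}$ is a discrete valuation ring with uniformizer $h$.

Choose $f_1,\dots,f_n\in A$, algebraically independent modulo $\mathfrak p$, with degrees adding up to at most $n+1$. Let $J\in A$ be the Jacobian determinant of $(g_1,\dots,g_r,f_1,\dots,f_n,h)$ with respect to the $n+1+r$ variables. Then
$$df_1\wedge\dots\wedge df_n\wedge dh=\pm J\,\omega_A,$$
so $\deg J\le a+\eta-1$. The functions $f_1,\dots,f_n,h$ are étale coordinates at $\mathfrak p$, hence $J\notin\mathfrak p$. By (2.2.1) again, $J\notin\mathfrak q$. The differentials $dg_1,\dots,dg_r$ are therefore independent at $\mathfrak q$, and $A_{\mathfrak q}$ is regular. $\square$

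**(2.3) Corollary.** *Let $A$ be a light tower.*

*(i) Every $h\in A$ which is prime in $R$ is prime in $A$.*

*(ii) The form $\omega_A$ is regular on $U$.*

*Proof.* By (2.2), all minimal primes of $hA$ lie in $\mathfrak q$ and generate $hA_{\mathfrak q}$. So there is only one of them, and $A/hA$ is generically reduced. Being Cohen–Macaulay, $A/hA$ is a domain. This proves (i).

By (1.4), $\omega_A$ can have a pole along a prime divisor $h=0$ of $U$ only if $h$ divides $\partial g_1/\partial x_0$ or some $\partial g_{i+1}/\partial y_i$. Such an $h$ has degree less than $a$, so it lies in $A$. By (2.2), the generic point of the divisor maps to the smooth locus of $\operatorname{Spec}A$. Hence there is no pole. $\square$

**(2.4) Proposition.** *Let $A$ be a light tower of degree $a<d$, and choose $y\in R_a\smallsetminus A$. The kernel of the map $A[Y]\to R$, $Y\mapsto y$, is generated by a single element*
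$$g=b_mY^m+\dots+b_1Y+b_0,\qquad m\geq1,\quad b_m\neq0 .$$
*Thus $A'=A[y]$ is a tower of degree $e=\deg g$. The map $A[Y]\to R$ is bijective in degrees less than $e$. Every prime factor of $b_m$ in $R$ is a prime element of $A$, and it does not divide all the $b_i$ in $A$.*

*Proof.* Let $S=A[Y]$, with $\deg Y=a$. It is a complete intersection domain with Hilbert series $(1-t)^{-n-2}$. The kernel $I$ is a prime ideal of height one, since $A\subset S/I\subset R$.

Choose $g\in I$ nonzero of least degree $e$. Comparing Hilbert series gives $a<e\le d$, and shows that $S_k\to R_k$ is bijective for $k<e$. Since $A$ injects into $R$, we have $m\ge1$.

The element $b_m$ has degree less than $e$, so its factorization into primes of $R$ is an identity in $S$. As $b_m$ does not involve $Y$, neither do its factors. They are prime in $A$ by (2.3)(i). By minimality of $e$, none of them divides $g$.

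Let $\mathfrak P$ be a minimal prime of $gS$. Suppose that $\mathfrak p=\mathfrak P\cap A$ is nonzero. Then $\mathfrak P=\mathfrak pS$, and $\mathfrak p$ is a height one prime containing every $b_i$. It is thus generated by a prime factor of $b_m$, which we have just excluded.

Therefore $A$ injects into $S/\mathfrak P$, and this ring has a transcendence basis consisting of $n+1$ linear forms. We apply Lemma (2.1) to $S/gS$, for which $\kappa=e-n-2$. It gives a nonzero $\Delta\in S_{e-1}$ with $\Delta\mathfrak P\subset gS$. By minimality of $e$ we have $\Delta\notin I$. Hence $\mathfrak P=I$ and $IS_I=gS_I$. Since $gS$ is unmixed, $I=gS$. $\square$

## 3 – The structure theorem

**(3.1) Theorem.** *Let $X$ be a numerical hypersurface of dimension $n$ and degree $d$ such that $\varphi$ is generically finite. Assume that $R$ has no minimal generator of degree $a$ with*
$$3\le a\le n+1-c .$$
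*Then $X$ is a Mori tower. In particular $|H|$ is base point free, and if $d$ is prime then $X$ is a hypersurface of degree $d$ in $\mathbf P^{n+1}$.*

Since $c>0$, the assumption only concerns degrees between $3$ and $n$, whatever the value of $d$. The proof rests on the following statement.

**(3.2) Proposition.** *In the situation of (2.4), assume that $a>n+1-c$. Then $b_m$ is a constant.*

*Proof.* Suppose that $\gamma=\deg b_m$ is positive. Set $j=\max(0,n+1-a)$, so that $0\le j<c$. Fix $x\in R_1$ not dividing $b_m$. We construct a form contradicting Lemma (1.5). There are two cases, depending on the derivative $g'=\partial g/\partial Y$.

*First case: a prime factor $h$ of $b_m$ divides $g'(y)$ in $R$.*

As $\deg g'<e$, the divisibility holds in $A[Y]$. So $h$ divides $b_1,\dots,b_m$ in $A$. The relation $g(y)=0$ then shows that $b_0$ lies in $\mathfrak q=hR\cap A$, whereas $b_0\notin hA$ by (2.4). Hence $\mathfrak q$ has height at least $2$.

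By (2.2), $A_{\mathfrak q}$ is regular. The morphism $U\to\operatorname{Spec}A$ thus contracts the divisor $h=0$ and sends its generic point to a smooth point. Consequently $\omega_A$ vanishes along this divisor. Together with (2.3)(ii), this shows that $\omega_A/h$ is regular on $U$.

Its weight is $n+2-a-\deg h\le j$. For a suitable $k\geq0$, the form $\theta=x^k\omega_A/h$ is therefore regular of weight $j$. It is defined over $\operatorname{Frac}A$, so $\operatorname{Tr}\theta$ is a nonzero multiple of $\theta$. This has a pole along the divisor $h=0$ of $\operatorname{Spec}A$, contradicting (1.5).

*Second case: $b_m$ and $g'(y)$ are coprime in $R$.*

We first show that $\omega_{A'}=\pm\omega_A/g'(y)$ is regular on $U$. By (2.3)(ii), it suffices to check this along $h=0$, where $h$ is a prime factor of $g'(y)$. Such an $h$ has degree less than $e$, so it lies in $A'$.

Choose a minimal prime $\mathfrak P$ of $hA'$ contained in $\mathfrak q'=hR\cap A'$. By assumption $b_m\notin\mathfrak P$. Thus $A'/\mathfrak P$ is algebraic over $A/(\mathfrak P\cap A)$. It follows that $\mathfrak P\cap A$ has height one. It is therefore light, and so is $\mathfrak P$. Proposition (2.2), applied to the tower $A'$, shows that $A'_{\mathfrak q'}$ is regular. So $\omega_{A'}$ has no pole along $h=0$.

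Since $e=ma+\gamma$, the form $y^{m-1}\omega_{A'}$ has weight $n+2-a-\gamma\le j$. For a suitable $k\ge0$, the form
$$\theta=x^k\,\frac{y^{m-1}}{g'(y)}\,\omega_A$$
is regular on $U$ of weight $j$.

By (2.4), $g$ is irreducible over $\operatorname{Frac}A$. Euler's formula for the sum over its roots reads
$$\sum_{g(\xi)=0}\frac{\xi^{m-1}}{g'(\xi)}=\frac1{b_m}.$$
We obtain
$$\operatorname{Tr}\theta=[\operatorname{Frac}R:\operatorname{Frac}A']\;\frac{x^k\,\omega_A}{b_m}.$$
This has a pole along every prime factor of $b_m$, again contradicting (1.5). $\square$

*Proof of Theorem (3.1).* Since $\varphi$ is generically finite, its image is a hypersurface $g_1=0$. The ring $A_1=\mathbf C[\mathbf x]/(g_1)$ is a tower. It is light, being generated in degree one.

Let $A$ be a light tower of degree $a<d$, and let $A'=A[y]$ be the tower given by (2.4). We claim that $A'$ is light.

Suppose that $a=2$. Then $A'$ is generated by linear forms and one element of degree $2$. Its quotient by a height one prime has a transcendence basis made of $n$ of these generators, and their degrees add up to at most $n+1$.

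Suppose that $a\geq3$. Since $A$ contains all elements of degree less than $a$, the element $y$ is a minimal generator of $R$. By hypothesis $a>n+1-c$. Proposition (3.2) shows that the step is monic. So $A'$ is finite over $A$, and is light.

The degree increases at each step. After finitely many steps we obtain a presentation of $R$ as a tower, in which every step is monic except possibly the first.

Assume that the first step is not monic. Then the point $\mathbf x=0$, $y_1=1$ lies on $\operatorname{Spec}A_2$. As $R$ is finite over $A_2$, this point lifts to a point of $U$. There $dg_1=0$, because $g_1$ is a form of degree at least $2$ in $\mathbf x$. So the complete intersection $\operatorname{Spec}R$ is singular at a point of $U$, a contradiction. $\square$

## 4 – Geometric criteria

We denote by $B\subset\mathbf P^{n+1}$ the closure of the image of $\varphi$.

**(4.1) Theorem.** *A numerical hypersurface $X$ of dimension $n$ is a Mori tower in each of the following cases:*

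*(i) $B$ is not uniruled;*

*(ii) $n=2$;*

*(iii) $n=3$ and $R$ has no minimal generator of degree $3$, which holds if $B$ is neither a quadric nor a cubic hypersurface;*

*(iv) the intersection of $n-2$ general members of $|H|$ is a surface with at most Du Val singularities.*

Conversely, a Mori tower satisfies (iv) by Bertini's theorem. So (iv) characterizes Mori towers among numerical hypersurfaces, in every dimension and degree.

**(4.2)** We use two consequences of factoriality; compare [OS, §2].

First, $\dim B\geq2$. Otherwise $B$ would be a curve of degree at least $2$, and a general member of $|H|$ would be reducible.

Second, $B$ lies on no quadric of rank at most $4$. Such a quadric can be written $\ell_1\ell_2-\ell_3\ell_4$ with $\ell_i$ linear, and its vanishing in $R$ would contradict unique factorization.

**(4.3) Lemma.** *If $n=3$, then $\varphi$ is generically finite.*

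*Proof.* The Hilbert polynomial gives $K_X=(d-5)H$. Hence $\chi(\mathcal O_X)$ and $h^0(K_X)$ are those of a degree $d$ hypersurface. We have $h^1(\mathcal O_X)=0$ because $\operatorname{Pic}X=\mathbf Z$. It follows that $h^2(\mathcal O_X)=0$.

Suppose that $B$ is a surface. Let $\tilde B$ be a resolution, $M$ the pull-back of the hyperplane class, and $\psi:X\dashrightarrow\tilde B$ the induced map. Then $q(\tilde B)=p_g(\tilde B)=0$. The map $\psi$ is defined off codimension two and $\psi^*M=H$, so $h^0(M)=5$.

Write $\psi^*K_{\tilde B}=kH$. This line bundle maps nontrivially to $\Omega^2_X$. The Akizuki–Nakano vanishing theorem excludes $k>0$, and $h^2(\mathcal O_X)=0$ excludes $k=0$. Therefore
$$h^0(K_{\tilde B}+M)\le h^0(X,(k+1)H)\le1 .$$

By adjunction, a general curve $C\in|M|$ has genus $p=h^0(K_{\tilde B}+M)\le1$. Restriction to $C$ gives $5=h^0(M)=M^2+2-p$, and then
$$h^0(2M)\le 5+(2M^2+1-p)=12+p\le13 .$$
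So $B$ lies on a pencil of quadrics in $\mathbf P^4$. This pencil has a singular member, contradicting (4.2). $\square$

**(4.4) Lemma.** *Under assumption (iv) of (4.1), the map $\varphi$ is generically finite and $c>n-2$.*

*Proof.* Let $X=X_n\supset X_{n-1}\supset\dots\supset X_2$ be the successive intersections of general members of $|H|$. Use the Koszul complex, Kodaira vanishing and $h^1(\mathcal O_X)=0$. They show that $X_2$ is connected, that $h^1(\mathcal O_{X_2})=0$, and that $R_1$ surjects onto $H^0(X_2,H)$, which has dimension $4$. Being normal, $X_2$ is irreducible.

The closure of its image is a general linear section of $B$, and is nondegenerate in $\mathbf P^3$. If $\varphi$ is not generically finite, this section is a curve. The curve is rational, since $X_2$ has rational singularities and $h^1(\mathcal O_{X_2})=0$. The complete hyperplane series of its normalization pulls back into $|H|_{X_2}|$, so it has degree $3$. Then $B$ is a variety of minimal degree and codimension two. It is defined by the minors of a $2\times3$ matrix of linear forms [EH], contradicting (4.2).

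We now prove by induction on $k$ that $(X_k,\mathfrak b^{k-2})$ is klt. For $k=2$ this is the hypothesis.

The base locus is a proper closed subset of $X_2$. Each $X_{k+1}$ is Cohen–Macaulay and smooth outside it, hence normal. If $(X_k,\mathfrak b^{k-2})$ is klt, inversion of adjunction [KM, Thm. 5.50] shows that $(X_{k+1},X_k+\mathfrak b^{k-2})$ is plt near $X_k$. The ideal $\mathfrak b$ contains the equation of $X_k$, and it is trivial both outside $X_k$ and at the generic point of $X_k$. So $(X_{k+1},\mathfrak b^{k-1})$ is klt.

For $k=n$ we obtain $c>n-2$. $\square$

*Proof of Theorem (4.1).* In each case we check the hypotheses of Theorem (3.1).

(i) Let $\Gamma\subset X\times B$ be the closure of the graph of $\varphi$. As $X$ is smooth, the positive-dimensional fibres of $\Gamma\to X$ are covered by rational curves [KM, Prop. 1.3]. These fibres embed in $B$, which is not uniruled, so their union does not dominate $B$.

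A general fibre of $\varphi$ is therefore a complete subvariety of its domain of definition. This domain is the complement of the base locus, so $H$ is trivial on the fibre, and the fibre is finite.

Thus $B$ is a hypersurface. Its degree exceeds $n$, since otherwise it would be covered by lines. By (1.3), $R$ has no minimal generator in degrees $2,\dots,n$.

(ii) The map $\varphi$ is generically finite by (4.2), and the range $3\le a\le 3-c$ is empty.

(iii) The map $\varphi$ is generically finite by (4.3), and the range $3\le a\le4-c$ contains no integer other than $3$. If $\deg B\geq4$, there is no minimal generator of degree $3$ by (1.3).

(iv) By (4.4), $\varphi$ is generically finite and $n+1-c<3$. $\square$

## 5 – Smooth limits of hypersurfaces

**(5.1)** Consider a smooth projective family over a disc whose general fibre is a hypersurface of degree $d\ge2$ and dimension $n\ge3$. From now on $X$ denotes its central fibre.

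The Lefschetz theorem gives $H^1(X,\mathbf Z)=0$ and $H^2(X,\mathbf Z)=\mathbf Z$. So $\operatorname{Pic}X$ is generated by the limit $H$ of the hyperplane class. Thus $X$ is a numerical hypersurface exactly when the Hilbert function $k\mapsto h^0(kH)$ does not jump at the central fibre.

This holds if $H^1(X,kH)=0$ for all $k$, since all sections then extend to nearby fibres. In particular it holds if $(X,H)$ is arithmetically Cohen–Macaulay. Theorem (4.1) now gives the following.

**(5.2) Theorem.** *Let $X$ be a smooth projective limit of hypersurfaces of degree $d$ and dimension $n\geq3$ whose Hilbert function does not jump. Assume one of the following:*

*(a) the image of $X$ by $|H|$ is not uniruled;*

*(b) the intersection of $n-2$ general members of $|H|$ is a surface with at most Du Val singularities;*

*(c) $n=3$, and the image of $X$ by $|H|$ is neither a quadric nor a cubic.*

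*Then $X$ is a Mori tower. If $d$ is prime, $X$ is a hypersurface of degree $d$ in $\mathbf P^{n+1}$.*

**(5.3) Divisors in degenerations of projective space.** DeVleming and Stapleton [DS] propose looking for counterexamples to Mori's question among smooth divisors in klt $\mathbf Q$-Gorenstein Fano degenerations $Y$ of $\mathbf P^{n+1}$. For these divisors the hypothesis on the Hilbert function is automatic.

Indeed, let $H_Y$ be the limit of the hyperplane class, so that $-K_Y\sim(n+2)H_Y$. Let $X\in|dH_Y|$ be smooth and contained in the smooth locus of $Y$. Kawamata–Viehweg vanishing gives $H^i(Y,kH_Y)=0$ for $i>0$ and $k>-n-2$. The sheaves $\mathcal O_Y(kH_Y)$ are Cohen–Macaulay [KM, Cor. 5.25], so duality gives the same vanishing for $i\le n$ and $k<0$. The restriction sequence then yields $H^1(X,kH)=0$ for all $k$.

Theorem (5.2) therefore applies to every such limit satisfying (a), (b) or (c).

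**(5.4) Remarks.** The hypothesis on the Picard group cannot be dropped from Theorem (4.1). Horikawa's limits of quintic surfaces [Ho, Gr] have the Hilbert function of a quintic, yet $|H|$ has a base point.

Two points separate Theorem (5.2) from a complete answer to Mori's question. We do not know whether the Hilbert function of a smooth limit can jump. Nor do we treat the generators in the range excluded in Theorem (3.1).

For threefolds the second point concerns a single degree. A counterexample with constant Hilbert function would have to map onto a quadric or a cubic, and its section ring would need a generator of degree $3$. Moreover, its general hyperplane section would have singularities worse than Du Val.
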